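\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\loget}{\text{l\'et}}
\newcommand{\LogO}[1]{\cO_{{#1}_{\loget}}}
\newcommand{\up}{{\Uparrow}}
\newcommand{\oM}{\overline{M}}
\newcommand{\LCoh}{\mathcal{L}\mathrm{Coh}}
\DeclareMathOperator{\Spec}{Spec}
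\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator*{\colim}{colim}

\title{Logarithmic Coherence by Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dell, Hu, Kennedy-Hunt, Manali Rahul, and Schimpf proved that coherent sheaves in the full logarithmic \'etale topology of a Noetherian logarithmic scheme over a field form an abelian category, and that each of them comes from a conventional coherent sheaf on a logarithmic alteration. Their proof rests on the toric flattening theorem of Gabber and Thompson, and on a theory of Tor dimension over Olsson's stack of logarithmic structures.

This paper gives a short proof which uses neither. Closure under kernels follows from one application of the division algorithm, compactness of the space of orders on a lattice, and Kato's chart criterion. A toric flattening theorem is recovered as a corollary.
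\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A coherent sheaf on a logarithmic scheme $X$ can be pulled back to every logarithmic modification and root stack of $X$. The category of \emph{logarithmic coherent sheaves}, introduced in \cite{DHKMS}, treats all of these pullbacks as a single object. The morphisms involved need not be flat, so sections of a sheaf may acquire new relations at each stage. For the category to have kernels, finitely many relations must locally account for all the others. We are thus led to the following question.

\begin{center}
\fbox{\parbox{0.92\linewidth}{\centering Why do new relations stop appearing after a suitable logarithmic modification?}}
\end{center}

Our answer is that the relations admit a Gr\"obner basis. Divide each element of this basis by its initial monomial. Once the resulting fractions are regular, they generate all relations, and they continue to do so after every further logarithmic \'etale base change.

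For the rest of the introduction, $X$ is a Noetherian scheme or Deligne--Mumford stack over a field $k$, equipped with a fine and saturated logarithmic structure.

\subsection{Logarithmic coherent sheaves}
Write $\LogO{X}$ for the structure sheaf of the logarithmic \'etale site of $X$. An $\LogO{X}$-module is \emph{coherent} if it is locally the cokernel of a map of finite free modules, and $\LCoh(X)$ is the full subcategory of such modules. A conventional sheaf $F$ on a logarithmic alteration of $X$ pulls back to an $\LogO{X}$-module $\up F$. These notions are recalled in Section~\ref{sec:recall}. Our aim is a simpler proof of the following result.

\begin{maintheorem}[{\cite[Theorem A]{DHKMS}}]\label{thm:A}
The category $\LCoh(X)$ is abelian. Its objects are exactly the $\LogO{X}$-modules isomorphic to $\up F$, for $F$ a conventional coherent sheaf on a logarithmic alteration $X'\to X$.
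\end{maintheorem}

The first assertion is Theorem~\ref{thm:abelian}, which needs no ground field and allows $X$ to be locally Noetherian. The second is contained in Proposition~\ref{prop:FP}, which also describes the morphisms.

The original proof of the first assertion goes through \emph{static} sheaves, which have Tor dimension at most one over Olsson's stack. It develops relative Tor dimension for algebraic stacks, proves a chart criterion and base change theorems for static sheaves, and makes a coherent sheaf static by quoting the toric flattening theorem of Gabber and Thompson \cite[Section 2]{DHKMS}. We replace all of this, including the quoted theorem, by Sections~\ref{sec:orders}, \ref{sec:division}, and \ref{sec:stable}.

\subsection{Stable relations}
Let $P\to A$ be a chart, with $A$ a Noetherian ring and $P^{\gp}$ torsion free. For a homomorphism $P\to Q$ set $A_Q=A\otimes_{\ZZ[P]}\ZZ[Q]$. The algebraic content of Theorem~\ref{thm:A} is the next statement, proved in Section~\ref{sec:stable}.

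\begin{maintheorem}\label{thm:B}
Let $u\colon A^n\to H$ be a map to a finite $A$-module, and fix a total order on $P^{\gp}$ compatible with addition. There is a finite set $E\subset P^{\gp}$ of non-negative elements with the following property. If $Q$ is the saturation of the monoid generated by $P$ and $E$, then
\[
\ker(u\otimes A_Q)\quad\text{generates}\quad\ker(u\otimes A_{Q'})
\]
for every inclusion $Q\subset Q'$ of fine and saturated monoids.
\end{maintheorem}

As the order varies, the schemes $\Spec A_Q$ form a logarithmic \'etale cover of $\Spec A$. By Kato's chart criterion, anything logarithmically \'etale over $\Spec A_Q$ is locally flat over some $\Spec A_{Q'}$. Thus $\ker(\up u)$ is of finite type, and it follows formally that $\LCoh(X)$ is abelian.

The second assertion of Theorem~\ref{thm:A} is a limit argument, once covers can be refined by strict \'etale covers of a global alteration. In \cite{DHKMS} this refinement comes from the integralization theorem of \cite{HS} and Tsuji's theorem on saturated morphisms. Section~\ref{sec:refine} proves it directly, from the same compactness lemma that we use for kernels.

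\subsection{Origin of the argument}
Theorem~\ref{thm:A} is due to the authors of \cite{DHKMS}. They attribute the closely related coherence of Kato's valuative space to Gabber \cite{Gab} and Thompson \cite{Tho}, and describe Thompson's argument as non-constructive. We know \cite{Gab,Tho} only through the accounts in \cite{DHKMS,Lod}, so our comparison is with the proof in \cite{DHKMS}, and we cannot rule out an overlap with the methods of those two texts.

Several ideas below are borrowed. Division over a Noetherian coefficient ring is classical \cite[Chapter 4]{AL}. Schwartz \cite{Sch} and Sikora \cite{Sik} used compactness of the space of orders to construct universal Gr\"obner bases. In finite type over a field, Gr\"obner theory was linked to logarithmic flatness in \cite{Tev,KH,KR}, and \cite[Theorem C]{DHKMS} uses this link to decide when a pullback is static. From \cite{DHKMS} we take the passage from $A$ to $A[P]$ and the gluing argument of Proposition~\ref{prop:FP}. The results of Section~\ref{sec:refine} are known in substance, see \cite[Proposition 3.9]{Nak}, \cite{HS}, and \cite[Proposition 1.3.1]{DHKMS}, and Lemma~\ref{lem:hom} is a form of the sheafification formula in \cite[Section 4]{MW}.

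What we add is the observation that keeping track of supports during division gives Theorem~\ref{thm:B} directly, over any Noetherian ring, and that nothing stronger is needed.

\subsection*{Conventions}
We shorten logarithmic to log, fine and saturated to fs, and quasi-compact and quasi-separated to qcqs. A \emph{log stack} is a Deligne--Mumford stack with an fs log structure, and fibre products are saturated. Log structures which are not fine occur only in the proof of Proposition~\ref{prop:refine}. Following \cite{HS,DHKMS}, a family of log \'etale morphisms is a \emph{cover} if it is jointly surjective after base change to every integral log scheme. Monoids are written additively, and $\langle E\rangle$ is the monoid generated by $E$. Our reference for the foundations of log geometry is \cite{Ogu}.

\section{Logarithmic alterations and logarithmic \'etale covers}

This section relates covers to orders on a lattice. A reader who wants only the first assertion of Theorem~\ref{thm:A} may skip Section~\ref{sec:refine}.

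\subsection{Alterations and charts}\label{sec:recall}
A \emph{log modification} of a log stack $X$ is a morphism which, strict \'etale locally on $X$, is the base change of a subdivision of fans. For $X$ over $k$ and $d$ invertible in $k$, the \emph{$d$th root stack} classifies maps $T\to X$ along which $\oM_X^{\gp}\to\oM_T^{\gp}$ extends to $\frac1d\oM_X^{\gp}$. Other Kummer extensions of invertible order define root stacks in the same way. These are again log stacks \cite[Proposition 4.19]{BV}. A \emph{log alteration} is a composite of log modifications and root stacks.

Log alterations are proper monomorphisms, they are covers, and they are stable under base change. In particular, the log alterations of $X$ form a cofiltered system, and they all have the same log \'etale topos as $X$.

The sheaf $\LogO{X}$ is the sheafification of $V\mapsto\Gamma(V,\cO_V)$ on $X_{\loget}$. For a log alteration $X'\to X$, the \emph{up functor} $\up$ is pullback from the conventional ringed \'etale topos of $X'$ to the common ringed log \'etale topos. If $F$ is finitely presented on $X'$, with pullback $F_V$ to $V\in X'_{\loget}$, then
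\begin{equation}\label{eq:up}
\up F\ \text{ is the sheafification of }\ V\longmapsto\Gamma(V,F_V).
\end{equation}
Indeed, the natural comparison map is an isomorphism for $F=\cO$, and both sides are local and right exact in $F$.

A \emph{charted affine} is a log scheme $W=\Spec(P\to A)$ with $P$ fs and $G=P^{\gp}$ torsion free. We keep the letters $A$, $P$, $G$ for these data. Every log stack has a strict \'etale cover by charted affines, and one may take $P$ sharp. For $P\to Q$ put
\[
A_Q=A\otimes_{\ZZ[P]}\ZZ[Q],\qquad W_Q=\Spec(Q\to A_Q).
\]
A lift of $T\to W$ to $W_Q$ is the same as an extension of $P\to\Gamma(T,M_T)$ to $Q$. Beyond these basic facts, we use one theorem of log geometry.

\begin{theorem}[Kato's chart criterion {\cite[Theorem 3.5]{Kat}}]\label{thm:kato}
Let $W$ be a charted affine. A morphism $V\to W$ is log \'etale if and only if, strict \'etale locally on $V$, it lifts to a strict \'etale morphism $V\to W_Q$, where $P\subset Q$ is an inclusion of fs monoids and $Q^{\gp}/G$ is finite of order invertible on $V$.
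\end{theorem}

Kato allows $Q$ to be fine and $G\to Q^{\gp}$ to have finite kernel. Here the kernel vanishes because $G$ is torsion free, and $Q$ may be replaced by its saturation because $V$ is fs.

\subsection{Orders}\label{sec:orders}
An \emph{order} on $G$ is a total order compatible with addition. We identify it with its monoid $C$ of non-negative elements, so that $C\cup-C=G$ and $C\cap-C=\{0\}$. We do not require $P\subset C$. The orders form a closed subset of $\{0,1\}^G$, and hence a compact space.

Given $T\to W$, we say that $g\in G$ \emph{has a sign} on $T$ if at each geometric point $t$ one of $\pm g$ maps into $\oM_{T,t}$. For $\Sigma\subset G$ finite, cutting the dual cone of $P$ by the hyperplanes $\sigma^\perp$ with $\sigma\in\Sigma$ defines a log modification $W(\Sigma)\to W$ on which every element of $\Sigma$ has a sign.

\begin{lemma}\label{lem:compact}
Let $W$ be a charted affine. For each order $C$ choose a finite set $E_C\subset C$. There are finitely many orders $C_1,\dots,C_l$ such that the following hold for $\Sigma=\bigcup_jE_{C_j}$.
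\begin{enumerate}
\item If $N$ is a sharp fs monoid and $\beta\colon G\to N^{\gp}$ is a homomorphism with $\beta(\Sigma)\subset N\cup-N$, then $\beta(E_{C_j})\subset N$ for some $j$.
\item If every element of $\Sigma$ has a sign on $T\to W$, then strict \'etale locally on $T$ some $E_{C_j}$ maps into $M_T$.
\item If $Q_j$ is the saturation of $P+\langle E_{C_j}\rangle$, then $\{W_{Q_j}\to W\}$ is a cover.
\end{enumerate}
\end{lemma}

\begin{proof}
The orders containing $E_C$ form an open neighbourhood of $C$. By compactness we can choose $C_1,\dots,C_l$ so that every order contains some $E_{C_j}$.

For (1), pick $w\colon N^{\gp}\to\ZZ$ which is positive on $N\setminus\{0\}$. Order $G$ first by $w\circ\beta$, and break ties lexicographically. This order contains some $E_{C_j}$, so $w\circ\beta\geq0$ on $E_{C_j}$. No element of $\beta(E_{C_j})$ can therefore lie in $-N\setminus\{0\}$. Claim (2) is (1) applied to the stalks of $\oM_T$. Taking $T=W(\Sigma)$ shows that a strict \'etale cover of $W(\Sigma)$ refines $\{W_{Q_j}\to W\}$, which gives (3).
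\end{proof}

\subsection{Refining covers}\label{sec:refine}
We first show that signs can be arranged by a global modification. The idea is to blow up every ideal which is a copy of one of finitely many models, so that nothing has to be glued.

\begin{lemma}\label{lem:signs}
Let $X$ be a log stack. Consider finitely many charted affines $W$, strict \'etale over $X$, each with a finite set $\Sigma\subset G$. There is a log modification $X'\to X$ such that, for each $W$, every element of $\Sigma$ has a sign on $W\times_XX'$.
\end{lemma}

\begin{proof}
Write each $\sigma\in\Sigma$ as $a-b$ with $a,b\in P$. It has a sign exactly when $a$ and $b$ generate a principal ideal in each stalk of $\oM$. Let $\cI$ be the finite set of pairs
\[
\bigl(P/S,\ \text{the ideal generated by $a$ and $b$}\bigr),
\]
where $W$, $\sigma$, and the face $S\subset P$ vary. Call an ideal of a sharp fs monoid $N$ \emph{marked} if it is the preimage of an ideal $I\subset N/S$, where $S$ is a face and $(N/S,I)$ is isomorphic to a member of $\cI$. There are finitely many marked ideals in $N$, since a sharp fs monoid has finitely many faces and finitely many automorphisms.

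For a face $S'\subset N$, the marked ideals of $N/S'$ are exactly the images of the marked ideals of $N$. In one direction, the preimage of a marked ideal is marked. In the other, let $J\subset N$ be the preimage of $I\subset N/S$ as above, and let $S''$ be the face generated by $S$ and $S'$. The image of $J$ in $N/S'$ equals the preimage of the image of $I$ in $N/S''$, since both consist of the classes of those $m$ for which $m+S+S'$ meets $J$. It is marked because $\cI$ is closed under quotients by faces.

Let $X'\subset X$ classify the maps $f\colon T\to X$ such that, at each geometric point $t$, every marked ideal of $\oM_{X,f(t)}$ generates a principal ideal of $\oM_{T,t}$. Where $X$ has a sharp chart $N$, the stalks of $\oM_X$ are quotients $N/S'$. By the previous paragraph, $X'$ is there the simultaneous log blow-up of the finitely many marked ideals of $N$. Hence $X'\to X$ is a log modification. It has the required property because $a$ and $b$ generate a marked ideal in each stalk of $\oM_W$.
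\end{proof}

\begin{proposition}\label{prop:refine}
Let $X$ be a log stack over $k$, let $U\to X$ be strict \'etale with $U$ quasi-compact, and let $\{U_i\to U\}$ be a cover. There is a log alteration $X'\to X$ such that, strict \'etale locally on its source, $U\times_XX'\to U$ factors through some $U_i$.
\end{proposition}

\begin{proof}
Finitely many log alterations have a common refinement, so we may assume that $U=W$ is a charted affine. By Theorem~\ref{thm:kato}, we may assume that $U_i$ is strict \'etale over $W_{P_i}$, where $G_i=P_i^{\gp}$ contains $G$ with finite index invertible in $k$. Let $G_\infty=\bigcup_d\frac1dG$, with $d$ running over the positive integers invertible in $k$. The inclusion $G\subset G_\infty$ extends uniquely to $\rho_i\colon G_i\to G_\infty$.

\medskip
\noindent\textbf{Step 1: making one member strict.}
Let $Q$ be a saturated monoid with $P\subset Q\subset G_\infty$, such that $\rho_i$ sends a finite set of generators of $P_i$ into $Q\cup-Q$. Then $Q+\rho_i(P_i)$ is a localization of $Q$ at finitely many elements. The isomorphism
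\[
Q^{\gp}\oplus_GG_i\longrightarrow Q^{\gp}\oplus G_i/G,\qquad(q,g)\longmapsto(q+\rho_i(g),\bar g)
\]
identifies the saturation of $Q\oplus_PP_i$ with $(Q+\rho_i(P_i))\oplus G_i/G$. So $W_{P_i}\times_WW_Q$ is strict and finite \'etale over an open subscheme of $W_Q$, and $U_i\times_WW_Q\to W_Q$ is strict \'etale.

\medskip
\noindent\textbf{Step 2: a single order.}
Fix an order $C$, and let $Q_\infty\subset G_\infty$ consist of the elements with a positive multiple in $P+C$. As $Q_\infty\cup-Q_\infty=G_\infty$, Step 1 applies to $Q_\infty$ for every $i$. The \'etale maps $U_i\times_WW_{Q_\infty}\to W_{Q_\infty}$ are jointly surjective, by the definition of a cover and because saturating an integral log scheme is surjective. Since $W_{Q_\infty}$ is affine, finitely many of them suffice.

Write $Q_\infty$ as the filtered union of its fs submonoids $Q\supset P$. For $Q$ large, Step 1 applies to these finitely many indices. An ideal defining the complement of their images in $W_Q$ generates the unit ideal of $A_{Q_\infty}$, so this complement becomes empty after enlarging $Q$. We obtain an fs monoid $Q_C\subset Q_\infty$ such that $W_{Q_C}\to W$ factors through the $U_i$ strict \'etale locally. Choose a finite set $E_C\subset C$ such that each element of $Q_C$ has a positive multiple in $P+\langle E_C\rangle$.

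\medskip
\noindent\textbf{Step 3: all orders at once.}
Lemma~\ref{lem:compact} gives $C_1,\dots,C_l$ and $\Sigma$. Choose $d$ invertible in $k$ with all $Q_{C_j}\subset\frac1dG$. Let $X'$ be the $d$th root stack of the modification given by Lemma~\ref{lem:signs}, and work strict \'etale locally on $T=W\times_XX'$. Some $E_{C_j}$ maps into $M_T$. Moreover $G\to M_T^{\gp}$ extends to $\frac1dG$, because $G$ is free, its elements become divisible by $d$ in $\oM_T^{\gp}$, and units have $d$th roots locally. As $M_T$ is saturated, the extension sends $Q_{C_j}$ into $M_T$. Thus $T\to W$ lifts to $W_{Q_{C_j}}$, and Step 2 finishes the proof.
\end{proof}

\section{Stable relations}

In this section we prove Theorem~\ref{thm:B}. Throughout, $A$ is a Noetherian ring, and $P$ is an fs monoid with $G=P^{\gp}$ torsion free.

\subsection{Division}\label{sec:division}
An element of $A[G]^n$ is a finite sum $f=\sum_gx^gf_g$ with $f_g\in A^n$. Its \emph{support} is $\supp f=\{g: f_g\neq0\}$.

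\begin{lemma}[Division lemma]\label{lem:division}
Let $K\subset A[G]^n$ be an $A[G]$-submodule and let $C$ be an order on $G$. There are $h_1,\dots,h_t\in K$, supported in a finite set $E\subset C$, such that every $f\in K$ can be written as
\[
f=\sum_ic_ih_i\qquad\text{with}\qquad c_i\in A[G],\quad\supp c_i\subset\supp f+\langle E\rangle.
\]
\end{lemma}

\begin{proof}
Choose a basis of $G$ consisting of negative elements, and let $D\cong\NN^r$ be the monoid it generates. By Dickson's lemma, any infinite sequence $v_1,v_2,\dots$ in $D$ has $v_j\in v_i+D$ for some $i<j$, and then $v_j\leq v_i$. So $D$ contains no infinite strictly increasing sequence.

For $f\neq0$ put $v(f)=\min\supp f$ and $\init(f)=x^{v(f)}f_{v(f)}$. Let $K_0=K\cap A[D]^n$. By Hilbert's basis theorem, the $A[D]$-module generated by the initial terms of the nonzero elements of $K_0$ is generated by finitely many of them, say $\init(g_1),\dots,\init(g_t)$. Set
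\[
h_i=x^{-v(g_i)}g_i,\qquad E=\bigcup_i\supp h_i\subset C.
\]

Let $f\in K$ be nonzero. After multiplying by a monomial we may assume $f\in K_0$. Put $v=v(f)$. Comparing terms of degree $v$ gives $\init(f)=\sum_ia_ix^{v-v(g_i)}\init(g_i)$, where $a_i\in A$ vanishes unless $v-v(g_i)\in D$. Therefore
\[
f'=f-x^v\sum_ia_ih_i
\]
lies in $K_0$, is supported in $\supp f+\langle E\rangle$, and is either zero or satisfies $v(f')>v$. Repeat with $f'$ in place of $f$. The successive exponents $v$ all lie in $\supp f+\langle E\rangle$. They increase strictly in $D$, so the process reaches zero.
\end{proof}

\begin{corollary}\label{cor:matrix}
Let $\Phi$ be a matrix over $A[P]$, and apply Lemma~\ref{lem:division} to its kernel $K$ over $A[G]$. Let $G'\supset G$ be an abelian group, and $Q'\subset G'$ a submonoid containing $P$ and $E$. Then $h_1,\dots,h_t$ generate the kernel of $\Phi$ over $A[Q']$.
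\end{corollary}

\begin{proof}
Let $f$ lie in this kernel, and split it according to the cosets of $G$ in $G'$. Since $\Phi$ has entries in $A[G]$, each piece is again in the kernel. We may thus assume $f\in x^\gamma K$ for some $\gamma\in G'$. Applying the lemma to $x^{-\gamma}f$ gives $f=\sum_ic_ih_i$ with $\supp c_i\subset\supp f+\langle E\rangle\subset Q'$.
\end{proof}

\begin{example}
Take $\Phi=(x\ \ y)$ over $A[x,y]$. Its kernel is generated by $(y,-x)$. On the chart $A[x,y/x]$ of the blow-up, the new relation $h=(y/x,-1)$ appears. This is $(y,-x)$ divided by its initial monomial, for any order in which the exponent of $y/x$ is positive. No further relation appears over any larger integral monoid.
\end{example}

\subsection{Stable exactness}\label{sec:stable}
We now fix a chart $P\to A$, and write $W=\Spec(P\to A)$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
View $H$ as a finite $A[P]$-module through the surjection $A[P]\to A$ given by the chart. Write $H$ as the cokernel of $\Phi_2\colon A[P]^s\to A[P]^m$, and lift $u$ to $\Phi_1\colon A[P]^n\to A[P]^m$. The ring $A_{Q'}=A\otimes_{A[P]}A[Q']$ is a quotient of $A[Q']$, and $H\otimes_AA_{Q'}$ is the cokernel of $\Phi_2$ over $A[Q']$. Hence $\ker(u\otimes A_{Q'})$ is the image of the kernel of the block matrix $\Phi=(\Phi_1\ \ \Phi_2)$ under the projection
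\[
A[Q']^{n+s}\longrightarrow A_{Q'}^n.
\]
Take $E$ and $h_1,\dots,h_t$ from Corollary~\ref{cor:matrix} for $\Phi$. The $h_i$ are defined over $A[Q]$, and their images generate $\ker(u\otimes A_{Q'})$ for every $Q'\supset Q$.
\end{proof}

\begin{definition}
Let $P\subset Q\subset G$ be an fs monoid. A complex of finite $A_Q$-modules is \emph{stably exact} if it is exact after tensoring with $A_{Q'}$, for every inclusion $Q\subset Q'$ of fs monoids.
\end{definition}

In these terms, Theorem~\ref{thm:B} provides a stably exact complex
\begin{equation}\label{eq:stable}
A_Q^t\longrightarrow A_Q^n\longrightarrow H\otimes_AA_Q.
\end{equation}

\begin{lemma}\label{lem:stable}
A stably exact complex remains exact after pullback along any log \'etale morphism $V\to W_Q$, and after applying $\up$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:kato}, $V$ is strict \'etale locally flat over some $W_{Q'}$ with $Q\subset Q'$. This gives the first claim. The second follows from \eqref{eq:up}, as sheafification is exact.
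\end{proof}

\subsection{Toric flattening}
The division lemma also yields the following form of the theorem of Gabber and Thompson quoted in \cite[Theorem 2.4.1]{DHKMS}. It is not used in the rest of the paper.

\begin{corollary}
Let $H$ be a finite $A[P]$-module. The dual cone of $P$ has a subdivision by finitely many hyperplanes with the following property. On each chart $\Spec A[Q]$, the image $H^!$ of $H\otimes_{A[P]}A[Q]$ in $H\otimes_{A[P]}A[G]$ satisfies
\[
\Tor_1^{A[Q]}(H^!,A[Q]/A[J])=0\qquad\text{for every ideal }J\subset Q.
\]
\end{corollary}

\begin{proof}
Generators of $H$ give $H\otimes_{A[P]}A[G]=A[G]^n/K$ and $H^!=A[Q]^n/(K\cap A[Q]^n)$. Lemma~\ref{lem:division} gives a set $E_C$ for each order $C$. Subdivide along the set $\Sigma$ of Lemma~\ref{lem:compact}. By part (1) of that lemma with $N=Q/Q^\times$, each chart $Q$ contains some $E_C$. The Tor group is the quotient of $K\cap A[J]^n$ by $A[J]\cdot(K\cap A[Q]^n)$. It vanishes by Lemma~\ref{lem:division}, because $J+\langle E_C\rangle\subset J$.
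\end{proof}

\section{Logarithmic coherent sheaves}

We now deduce Theorem~\ref{thm:A}. Write $\FP(\LogO{X})$ for the category of finitely presented $\LogO{X}$-modules, and $\FP(\cO_X)$ for its conventional counterpart. For Noetherian $X$, the former is $\LCoh(X)$.

\subsection{Modules of finite presentation}
In this subsection $X$ is a log stack over $k$, and colimits run over its log alterations $X'\to X$. A prime denotes base change to $X'$.

\begin{lemma}\label{lem:hom}
Let $U\to X$ be strict \'etale with $U$ qcqs, and let $F,H\in\FP(\cO_U)$. Then
\[
\colim_{X'\to X}\Hom_{U'}(F',H')\longrightarrow\Hom(\up F,\up H)
\]
is bijective.
\end{lemma}

\begin{proof}
First take $F=\cO_U$, and use \eqref{eq:up}. A section of $H'$ which vanishes in $\up H$ vanishes on a cover of $U'$. By Proposition~\ref{prop:refine}, after a further log alteration it vanishes strict \'etale locally, and hence is zero. This proves injectivity.

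A section of $\up H$ lifts to the presheaf \eqref{eq:up} on a cover. By Proposition~\ref{prop:refine}, after a log alteration it lifts to some $s\in\Gamma(U_1,H)$, where $U_1\to U$ is a strict \'etale surjection and $U_1$ is affine. By injectivity, the two pullbacks of $s$ to $U_1\times_UU_1$ agree after another log alteration. Then $s$ descends, which proves surjectivity.

Both sides are left exact in $F$, so the lemma holds whenever $F$ has a global finite presentation. In general, choose $U_1\to U$ as above on which $F$ has one. Both sides are then the equalizers of their values on $U_1$ and $U_1\times_UU_1$, since the colimit is filtered.
\end{proof}

\begin{proposition}\label{prop:FP}
If $X$ is qcqs, then $\up$ induces an equivalence
\[
\colim_{X'\to X}\FP(\cO_{X'})\longrightarrow\FP(\LogO{X}).
\]
\end{proposition}

\begin{proof}
The functor $\up$ preserves finite presentation because it is right exact. Full faithfulness is Lemma~\ref{lem:hom}, applied on each log alteration.

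Let $\cF\in\FP(\LogO{X})$. Sections of $\LogO{X}$ are locally regular functions, so on some cover $\cF$ is the cokernel of a matrix of regular functions. By Proposition~\ref{prop:refine}, after replacing $X$ by a log alteration there are a strict \'etale surjection $U\to X$ with $U$ affine, a sheaf $H\in\FP(\cO_U)$, and an isomorphism $\theta\colon\up H\to\cF|_U$. This gives $\up H$ a descent datum. Apply Lemma~\ref{lem:hom} on $U\times_XU$ and on $U\times_XU\times_XU$. After a log alteration, the gluing isomorphism and its inverse come from maps of conventional sheaves. After another, these maps are mutually inverse and satisfy the cocycle condition. So $H$ descends to a finitely presented sheaf $F$, and $\theta$ descends to an isomorphism $\up F\cong\cF$.
\end{proof}

\subsection{Kernels}
Part (1) of the next theorem says that finitely presented modules are coherent in the sense of Serre. Part (2) is the usual formal consequence \cite{Ser}.

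\begin{theorem}\label{thm:abelian}
Let $X$ be a locally Noetherian log stack.
\begin{enumerate}
\item For $\cF\in\FP(\LogO{X})$ and $U\in X_{\loget}$, the kernel of any map $\LogO{U}^n\to\cF|_U$ is of finite type.
\item The category $\FP(\LogO{X})$ is closed under kernels, cokernels, and finite direct sums of $\LogO{X}$-modules. In particular, it is abelian.
\end{enumerate}
\end{theorem}

\begin{proof}
Claim (1) is log \'etale local. Locally, $\cF$ has a presentation, the given map lifts to the generators, and both of the resulting matrices have regular functions as entries. We may thus assume that $U=W$ is a Noetherian charted affine, and that the map is $\up u$ for some $u\colon A^n\to H$ with $H$ finite. For each order, Theorem~\ref{thm:B} gives a monoid $Q$ and a stably exact complex \eqref{eq:stable}. By Lemma~\ref{lem:stable}, $\ker(\up u)$ is generated by $t$ sections over $W_Q$. These $W_Q$ cover $W$ by Lemma~\ref{lem:compact}(3).

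By (1), a submodule of finite type of a finitely presented module is finitely presented. Given $\cF\to\cG$ in $\FP(\LogO{X})$, locally choose a surjection $\LogO{X}^n\to\cF$. The kernel of $\cF\to\cG$ is the image of the kernel of $\LogO{X}^n\to\cG$. It is therefore a submodule of $\cF$ of finite type, and so is finitely presented. Cokernels and finite direct sums preserve finite presentation on any ringed site.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The first assertion is Theorem~\ref{thm:abelian}(2). A log alteration of $X$ is Noetherian, so its finitely presented sheaves are its coherent sheaves. The second assertion thus follows from Proposition~\ref{prop:FP}.
\end{proof}

Finally, the same argument shows that a kernel can be computed on a single log modification; compare \cite[Theorem 3.1.4(2)]{DHKMS}.

\begin{corollary}
Let $u\colon F\to H$ be a map of conventional coherent sheaves on a Noetherian log stack $X$. There is a log modification $q\colon X'\to X$ such that $\up\ker(q^*u)\to\ker(\up u)$ is an isomorphism.
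\end{corollary}

\begin{proof}
Take a strict \'etale cover of $X$ by finitely many charted affines. On one of them, $W$, fix an order and a surjection $A^n\to F$. Theorem~\ref{thm:B} for the composite $A^n\to H$ gives a stably exact complex $A_Q^t\to F\otimes A_Q\to H\otimes A_Q$. Apply Theorem~\ref{thm:B} again, with the same order, to $A_Q^t\to F\otimes A_Q$. After enlarging $Q$ we get a stably exact complex $A_Q^s\to A_Q^t\to F\otimes A_Q$. If $K$ is the cokernel of $A_Q^s\to A_Q^t$, then
\[
0\longrightarrow K\longrightarrow F\otimes A_Q\longrightarrow H\otimes A_Q
\]
is stably exact. By Lemmas~\ref{lem:compact} and \ref{lem:signs}, there is a log modification $X'\to X$ which factors strict \'etale locally through these $W_Q$, necessarily by log \'etale maps. By Lemma~\ref{lem:stable}, the pullback of $K$ is there equal to $\ker(q^*u)$, and $\up K=\ker(\up u)$.
\end{proof}

\end{document}
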